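\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\supp}{supp}

\title{Spatial Hypergroupoids and Averaging Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof of J.~Renault's theorem that a proper
$G$-space $X$ with an equivariant system of measures defines a locally compact
hypergroupoid with Haar system $(X*X)/G$. A function on this space is treated
as a kernel on $X$. Left translation averages the rows of the kernel, and the
rows vary continuously by Tietze's theorem. No metric, disintegration of
measures or countability assumption is needed.

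\medskip
\noindent\emph{Key words:} groupoids; proper actions; hypergroups; Haar systems

\noindent\emph{2020 Mathematics Subject Classification:} 22A22; 43A62; 22D25
\end{abstract}

\section{Introduction}

The double cosets of a compact subgroup in a locally compact group form one of
the basic examples in R.~Jewett's theory of hypergroups~\cite{jew}. They are the
orbits of the group on pairs of points of a homogeneous space. More generally,
a groupoid $G$ acting properly on a space $X$ has a space $H=(X*X)/G$ of orbits
of pairs. R.D.~Holkar and J.~Renault attached $C^*$-algebras to this space
in~\cite{hr}. Renault then defined locally compact hypergroupoids with Haar
systems and showed in~\cite[Theorem~4.5]{ren:induced} that $H$ is one. This is
the theorem which we prove again here. (The only other theorem
of~\cite{ren:induced}, on functoriality, is quoted there without proof from
Holkar's thesis.) Holkar later used $H$ to describe the compact operators on the
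Hilbert module of $X$~\cite{hol:proper}.

The argument of~\cite{ren:induced} has three parts. Most of the hypergroupoid
axioms are left to a direct verification. The axiom of uniform continuity is
sketched by means of a proper metric on $X$. The axioms of a Haar system are
deduced from a disintegration of the measures on $X$ over those on $H$. We know
of no other proof: \cite{hol:proper} attributes the result
to~\cite{ren:induced}, and also refers to Holkar's thesis, which we have not
consulted.

We shall instead study a function $f$ on $H$ through its \emph{rows}
$f_x=f[x,\cdot\,]$, and rely on two facts. First, left translation by $[x,y]$
takes the row $f_y$ and averages it over the stabilizer of $x$. The separate
continuity of the product and the adjoint property of the Haar system are read
off from this. Second, the rows are locally the restrictions of a norm
continuous family of functions on $X$. This one statement gives the uniform
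continuity axiom, the continuity of the Haar system and the continuity of
convolutions. The metric and the disintegration are thus no longer needed, and
neither is second countability. Rows are the subject of Section~\ref{s:rows}.
In Section~\ref{s:hyper} we recall the ten axioms, prove every one of them, and
give two examples.

Several ingredients are borrowed. The product is the one defined
in~\cite{ren:induced}. The measures on $H$ and the properness of the maps
$\varphi_x$ below are already in~\cite{hr}. Averaging operators on a homogeneous
space are a classical description of double coset hypergroups; together with
their adjoint relation, they are the model for M.~Voit's continuous association
schemes~\cite{voi}. Extending a function from a fibered product to a full
product is the usual device for proving that convolutions on a groupoid are
continuous, see~\cite[Proposition~II.1.1]{ren:approach}.

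Our locally compact spaces are Hausdorff. Measures are Radon measures, that is,
positive linear forms on $C_c$, and $\|\cdot\|$ is the supremum norm. Apart from
elementary topology, we use Fubini's theorem for continuous functions with
compact support and two other classical results. A compact group has a unique
Haar probability measure, written $d\zeta$; it has full support and is invariant
under inversion and under left and right translations. A continuous function
with compact support on a closed subset of a locally compact space extends to a
continuous function with compact support on the whole space (Tietze's theorem).

Throughout, $G$ is a locally compact groupoid. As in~\cite{ren:induced}, its
range and source maps $r$, $s$ are open, and a \emph{$G$-space} is a locally
compact space $X$ with a continuous open surjection $\rho\colon X\to G^{(0)}$
and a continuous left action, defined on
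$G*X=\{(\gamma,x):s(\gamma)=\rho(x)\}$. We put $X^u=\rho^{-1}(u)$ and, for
$A,B\subset X$,
\[
A*B=\{(x,y)\in A\times B:\rho(x)=\rho(y)\}.
\]
The $G$-space is \emph{proper} if $(\gamma,x)\mapsto(\gamma x,x)$ is a proper
map from $G*X$ to $X\times X$. In that case
\[
G(K,C)=\{\gamma\in G:\gamma C\cap K\neq\varnothing\}
\]
is compact for all compact $K,C\subset X$; in particular so is the stabilizer
$G(x)$ of a point $x$. A family $\alpha=(\alpha^u)$ of measures on the fibers
$X^u$ is a \emph{continuous equivariant system} if
$u\mapsto\int\xi\,d\alpha^u$ is continuous for every $\xi\in C_c(X)$ and
$\gamma\alpha^{s(\gamma)}=\alpha^{r(\gamma)}$ for every $\gamma\in G$.

\section{Kernels on a proper $G$-space}\label{s:rows}

\subsection{Orbit spaces}\label{s:orbit}

We recall why the orbit space of a proper $G$-space $Z$ is locally compact. The
projection $G*Z\to Z$ is open because $s$ is, and the saturation of an open set
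$V$ is the projection of $\{(\gamma,z):\gamma z\in V\}$. Hence $Z\to Z/G$ is
open. The orbit relation is the image of a proper map, so it is closed.
Therefore $Z/G$ is Hausdorff and locally compact, and it is second countable if
$Z$ is.

From now on $X$ is a proper $G$-space. The diagonal action on $X*X$ is proper
too, since for compact $C$ the inverse image of $(C*C)\times(C*C)$ is closed in
$G(C,C)\times(C*C)$. We thus have locally compact spaces
\[
H^{(0)}=X/G,\qquad H=(X*X)/G,
\]
with open quotient maps $x\mapsto[x]$ and $q\colon(x,y)\mapsto[x,y]$, and
continuous maps
\begin{equation}\label{e:maps}
r[x,y]=[x],\qquad s[x,y]=[y],\qquad i[x]=[x,x],\qquad [x,y]^*=[y,x].
\end{equation}
Since $\rho$ is open, the two projections $X*X\to X$ are open surjections, and
so are $r$ and $s$. We write $H^{v}=r^{-1}(v)$.

\begin{Lemma}\label{l:compact}
Let $S\subset H$ and $K\subset X$ be compact. Then $S\subset q(C*C)$ for some
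compact $C\subset X$, and $(K*X)\cap q^{-1}(S)$ is compact.
\end{Lemma}

\begin{proof}
The sets $q(V*V)$, with $V$ open and relatively compact, form a directed open
cover of $H$. This gives $C$. The closed set $(K*X)\cap q^{-1}(S)$ then lies in
the compact set $G(K,C)\cdot(C*C)$.
\end{proof}

\subsection{Rows}

For $x\in X$, define $\varphi_x\colon X^{\rho(x)}\to H^{[x]}$ by
$\varphi_x(y)=[x,y]$. The \emph{row} at $x$ of a function $f$, defined on $H$ or
only on $H^{[x]}$, is $f_x=f\circ\varphi_x$. For compact $M\subset X$, let
$C_M(X)$ be the space of continuous functions with support in $M$, with the
supremum norm.

\begin{Lemma}\label{l:rows}\leavevmode
\begin{enumerate}
\item[$(i)$] The map $f\mapsto f_x$ is a bijection from $C_c(H^{[x]})$ onto the
space of $G(x)$-invariant functions in $C_c(X^{\rho(x)})$.
\item[$(ii)$] Let $f\in C_c(H)$ and let $K\subset X$ be compact. There are a
compact $M\subset X$ and a continuous map $x\mapsto F_x$ from $K$ to $C_M(X)$
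such that $F_x$ extends $f_x$ for every $x\in K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The map $\varphi_x$ is a continuous surjection whose fibers are the
$G(x)$-orbits. By Lemma~\ref{l:compact} with $K=\{x\}$ it is proper, hence also
a quotient map.

(ii) By Lemma~\ref{l:compact}, the restriction of $f\circ q$ to the closed
subset $K*X$ of $K\times X$ has compact support. Extend it to
$F\in C_c(K\times X)$, let $M$ be the projection of $\supp F$ in $X$, and put
$F_x=F(x,\cdot)$. This is norm continuous in $x$ because $F$ is continuous and
$M$ is compact.
\end{proof}

\section{Hypergroupoids}\label{s:hyper}

\subsection{Renault's definition}

The following are Definitions~4.1 and~4.3 of~\cite{ren:induced}, with the axioms
in their original order.

\begin{Definition}
Let $H$, $H^{(0)}$ be locally compact spaces, $r,s\colon H\to H^{(0)}$
continuous open surjections, $i\colon H^{(0)}\to H$ a continuous section of both,
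and $h\mapsto h^*$ a continuous involution of $H$ with $r(h^*)=s(h)$. Suppose
that a probability measure $m(h,k)$ on $H$ is given whenever $s(h)=r(k)$, and
write $f(h*k)=\int f\,dm(h,k)$. These data form a \emph{locally compact
hypergroupoid} if, for all composable arguments:
\begin{enumerate}\itemsep=0pt
\item[(A1)] $\supp m(h,k)$ is compact and lies in
$r^{-1}(r(h))\cap s^{-1}(s(k))$;
\item[(A2)] $\int m(h,\cdot)\,dm(k,l)=\int m(\cdot,l)\,dm(h,k)$;
\item[(A3)] $m(i(r(h)),h)=m(h,i(s(h)))=\delta_h$;
\item[(A4)] the involution carries $m(h,k)$ to $m(k^*,h^*)$;
\item[(A5)] $\supp m(h,k)$ meets $i(H^{(0)})$ exactly when $h=k^*$;
\item[(A6)] given $f\in C_c(H)$ and $\epsilon>0$, the set $i(H^{(0)})$ has a
neighborhood $U$ such that $|f(h)-f(k^*)|\le\epsilon$ whenever $\supp m(h,k)$
meets $U$;
\item[(A7)] the formula $(L(h)f)(k)=f(h^**k)$ defines a map from
$C_c(H^{s(h)})$ to $C_c(H^{r(h)})$.
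\end{enumerate}
\end{Definition}

\begin{Definition}
A \emph{Haar system} for $H$ is a family of measures $\lambda^v$ on $H^v$,
$v\in H^{(0)}$, such that, for all $f,g\in C_c(H)$:
\begin{enumerate}\itemsep=0pt
\item[(B1)] $v\mapsto\int f\,d\lambda^v$ is continuous;
\item[(B2)] $\int f(h*k)g(k)\,d\lambda^{s(h)}(k)
=\int f(k)g(h^**k)\,d\lambda^{r(h)}(k)$ for every $h\in H$;
\item[(B3)] the left-hand side of (B2), as a function of $h$, belongs to
$C_c(H)$.
\end{enumerate}
\end{Definition}

\subsection{Construction of the product}

We return to $H=(X*X)/G$. Since the maps $\varphi_x$ are onto, any composable
sequence can be written $[x_0,x_1],[x_1,x_2],\dots$ with all the $x_j$ in one
fiber of $X$. Call $(x,y,z)$ a \emph{lift} of $(h,k)$ if $h=[x,y]$ and
$k=[y,z]$, and set
\begin{equation}\label{e:m}
m(h,k)=\int_{G(y)}\delta_{[x,\zeta z]}\,d\zeta
      =\int_{G(y)}\delta_{[\zeta x,z]}\,d\zeta .
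\end{equation}
The two integrals agree because $[x,\zeta z]=[\zeta^{-1}x,z]$. They do not depend
on the lift. Indeed, translating a lift by $\gamma$ only conjugates $G(y)$ and
its Haar measure, so we may keep $y$ fixed. Then $z$ and $x$ are determined up
to $G(y)$; the first integral is insensitive to the choice of $z$, and the
second to that of $x$.

The support of $m(h,k)$ is the compact set $\{[x,\zeta z]:\zeta\in G(y)\}$. This
holds for every lift, and each $(x,y,\zeta z)$ is again a lift. Hence
\begin{equation}\label{e:supp}
\supp m(h,k)=\{[x,z]:(x,y,z)\text{ is a lift of }(h,k)\}.
\end{equation}

For $x\in X^u$ and $\xi\in C_c(X^u)$, let
$(P_x\xi)(z)=\int_{G(x)}\xi(\zeta z)\,d\zeta$. As $G(x)$ is compact, $P_x\xi$ is
a $G(x)$-invariant element of $C_c(X^u)$. Applied to the lift $(y,x,z)$,
formula~\eqref{e:m} reads
\begin{equation}\label{e:L}
\big(L([x,y])f\big)_x=P_xf_y\qquad\text{for }f\in C_c(H^{[y]}).
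\end{equation}

\subsection{Spatial hypergroupoids}

\begin{Theorem}[{\cite[Theorem~4.5]{ren:induced}}]\label{t:main}
Let $G$ be a locally compact groupoid and $X$ a proper $G$-space. The
maps~\eqref{e:maps} and the product~\eqref{e:m} make $H=(X*X)/G$ a locally
compact hypergroupoid. If $\alpha$ is a continuous equivariant system of
measures on $X$, then
\begin{equation}\label{e:lambda}
\int f\,d\lambda^{[x]}=\int f_x\,d\alpha^{\rho(x)},\qquad f\in C_c(H^{[x]}),
\end{equation}
defines a Haar system for $H$.
\end{Theorem}

\begin{proof}
The conditions on the maps~\eqref{e:maps} were seen in
Subsection~\ref{s:orbit}.

\emph{The product.} Axiom (A1) follows from the description of the support. So
does (A5): by~\eqref{e:supp}, the support contains a unit exactly when $(h,k)$
has a lift $(x,y,x)$, that is, when $h=k^*$. For (A3), put $x=y$ in the second
integral of~\eqref{e:m} and $z=y$ in the first. The involution turns the first
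integral for $(x,y,z)$ into the second one for $(z,y,x)$, which is (A4). Axiom
(A7) is~\eqref{e:L} together with Lemma~\ref{l:rows}(i). By (A7) and (A4), the
integrands in (A2) are vaguely continuous, so both sides are defined. For
$h=[w,x]$, $k=[x,y]$, $l=[y,z]$, they are the outer terms of
\[
\int_{G(y)}m([w,x],[x,\eta z])\,d\eta
=\iint_{G(x)\times G(y)}\delta_{[\zeta w,\eta z]}\,d\zeta\,d\eta
=\int_{G(x)}m([\zeta w,y],[y,z])\,d\zeta .
\]

For (A6), consider the $G$-invariant set
\[
W=\{(x,z)\in X*X:\|f_x-f_z\|\le\epsilon\}.
\]
It is a neighborhood of every diagonal point $(a,a)$: apply
Lemma~\ref{l:rows}(ii) to a compact neighborhood of $a$ and note that
$\|f_x-f_z\|\le\|F_x-F_z\|$. Thus $U=q(W)$ is a neighborhood of $i(H^{(0)})$,
and $q^{-1}(U)=W$. If $\supp m(h,k)$ meets $U$, then~\eqref{e:supp} gives a lift
$(x,y,z)$ with $(x,z)\in W$, and
$|f(h)-f(k^*)|=|f_x(y)-f_z(y)|\le\epsilon$.

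\emph{The Haar system.} By Lemma~\ref{l:rows}(i), formula~\eqref{e:lambda}
defines a measure on $H^{[x]}$. It depends only on $[x]$ because $\alpha$ is
equivariant. Let $f,g\in C_c(H)$ and $h=[x,y]$ with $x,y\in X^u$.
By~\eqref{e:L}, the two sides of (B2) are the outer terms of
\begin{equation}\label{e:adjoint}
\int(P_yf_x)\,g_y\,d\alpha^u=\int f_x\,g_y\,d\alpha^u
=\int f_x\,(P_xg_y)\,d\alpha^u .
\end{equation}
The first equality holds by Fubini's theorem, because $g_y$ and $\alpha^u$ are
$G(y)$-invariant; the second holds because $f_x$ and $\alpha^u$ are
$G(x)$-invariant. This proves (B2). Call the common value $\Phi(h)$.

For compact $M\subset X$, the map $(u,\xi)\mapsto\int\xi\,d\alpha^u$ is
continuous on $G^{(0)}\times C_M(X)$. Indeed it is continuous in $u$, and it is
Lipschitz in $\xi$ with the locally bounded constant $\int\psi\,d\alpha^u$, where
$\psi\in C_c(X)$ and $\psi\ge1_M$. Given a compact $K\subset X$, let $F_x$ and
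$F'_x$ be the extensions of $f_x$ and $g_x$ provided by Lemma~\ref{l:rows}(ii).
Then
\[
\int f\,d\lambda^{[x]}=\int F_x\,d\alpha^{\rho(x)}
\qquad\text{and}\qquad
\Phi[x,y]=\int F_xF'_y\,d\alpha^{\rho(x)}
\]
are continuous on $K$ and on $K*K$ respectively. As $K$ is arbitrary, they are
continuous on $X$ and $X*X$, hence on the quotients. This proves (B1) and the
continuity in (B3).

It remains to bound the support of $\Phi$. By Lemma~\ref{l:compact}, there are
compact sets $C,D\subset X$ such that $\supp f\subset q(C*C)$, and such that
$z\in C$ and $[z,y]\in(\supp g)^*$ imply $y\in D$. If $\Phi[x,y]\ne0$, then
$f[x,z]\,g[y,z]\neq0$ for some $z$. After translating $(x,y,z)$ we have
$x,z\in C$, and so $y\in D$. Thus $\Phi$ vanishes off the compact set $q(C*D)$.
\end{proof}

\begin{Remark}
In~\cite{ren:induced} the spaces are second countable and $G$ has a Haar system;
we have used neither assumption. If the $\alpha^u$ have full support, as is
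required in~\cite{hr}, then so do the $\lambda^{[x]}$, since $\varphi_x$ is
onto. Replacing $g$ by $k\mapsto g(k^*)$ in~\eqref{e:adjoint} shows that the
convolution $(f*g)(h)=\int f(h*k)g(k^*)\,d\lambda^{s(h)}(k)$ is the product of
kernels used in~\cite{hr,ren:induced}:
\[
(f*g)[x,y]=\int f[x,z]\,g[z,y]\,d\alpha^{\rho(x)}(z).
\]
\end{Remark}

\subsection{Examples}

Two examples explain the form of the proof.

\begin{enumerate}
\item[a)] Let $\mathbf Z/2\mathbf Z$ act on $\mathbf R$ by reflection, as
in~\cite[Remark~4.2]{ren:induced}. Then $m([1,y],[y,1])$ is $\delta_{[1,1]}$ for
$y\neq0$ and $\frac12(\delta_{[1,1]}+\delta_{[1,-1]})$ for $y=0$. So $P_y$ need
not depend continuously on $y$. This does no harm, because~\eqref{e:adjoint}
removes the averaging operators before $x$ and $y$ are allowed to vary.

\item[b)] The sketch of (A6) in~\cite{ren:induced} takes a proper metric $d$ on
$X$ and asks for one $\eta>0$ such that $d(x,z)<\eta$ implies
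$\|f_x-f_z\|\le\epsilon$. For an arbitrary proper metric there may be no such
$\eta$. Let $G=\mathbf Z$ act on $X=\mathbf Z$ by translation, let $f$ be the
indicator function of the unit of $H\simeq\mathbf Z$, and let
$d(x,z)=|x^{1/3}-z^{1/3}|$. Then $d(n,n+1)\to0$, whereas $\|f_n-f_{n+1}\|=1$.
A proof along those lines must therefore also adapt the metric to the action or
localize the estimate. The set $W$ avoids this step, since it is invariant by
construction.
\end{enumerate}

\end{document}
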